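# The Length of β-Conversions Is the Logarithm of Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong evaluation is mainly used to check that two λ-terms are convertible. For the standard strategies, the number of β-steps is polynomially related to time. We study the cost of conversion itself, where steps may be taken in both directions.

Every Turing machine has a λ-term which, on an input $w$ decided in time $T$, converts to the answer in $O(\log(|w|+T))$ ordinary β-steps. Conversely, a conversion of $\ell$ steps to a Boolean yields an evaluation of $O(4^\ell)$ steps. Hence conversions of logarithmic length characterize P, and those of polynomial length characterize EXP. We also prove, unconditionally, that no form of sharing makes conversions verifiable in time polynomial in their length. Finally, a conversion checker that is polynomial in the full size of the smallest conversion exists if and only if P = NP.

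## 1 Introduction

Machines for strong evaluation owe their importance to proof assistants, which have to decide whether two λ-terms are equal up to β. Such an equation can be established in three ways, of increasing generality:

1. *Evaluation*: normalize both sides with a fixed strategy and compare the results.
2. *Valleys*: reduce both sides, in any way, to a common term.
3. *Conversions*: connect the two sides by β-steps taken in either direction.

The third one is the definition of equality in the λ-calculus. By the Church–Rosser and normalization theorems, all three prove the same equations between normalizing terms. This paper asks what is lost, in cost, by using the first in place of the others.

**The Cost of Evaluation.** The number of leftmost steps is a *reasonable* cost model, that is, it is polynomially related to time on Turing machines [3]. Similar results hold for other strong strategies [2,7]. Accattoli and Barenbaum [1] relax the leftmost strategy to a non-deterministic *external* one, and implement it with a machine, the EXAM, that is parametric in a scheduler. By the diamond property, the scheduler has no effect on the number of steps. One would like to know whether some machine, with a sufficiently clever use of scheduling and sharing, can keep up with the best proof of the equation at hand.

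**The Cost of Conversion.** Say that a closed term $t$ *decides* a language in $\ell(n)$ conversion steps if, for each Church-encoded string $\ulcorner w\urcorner$, the term $t\ulcorner w\urcorner$ converts to the right Boolean in at most $\ell(|w|)$ steps. Each step contracts or creates a single redex. Our main result (Theorem 9) is that, for every $\ell(n)\ge\log_2(n+2)$,

$$\text{decidable in } O(\ell(n)) \text{ conversion steps}\quad=\quad \mathrm{DTIME}\big(2^{O(\ell(n))}\big).$$

In particular, every polynomial-time computation, however sequential, has an equational proof with $O(\log n)$ steps. The length of conversions is therefore not a reasonable cost model. On Boolean terms the EXAM is within one exponential of the shortest conversion, and no algorithm avoids that exponential.

**Checking Conversions.** When neither side is normal, short conversions also capture *non-deterministic* computations (Theorem 11). It follows that they have no compact and efficiently verifiable representation of any kind. If one charges for every symbol of a conversion, verification becomes easy, but search remains NP-hard (Theorem 13). This holds already for valleys, and already for equations with a Boolean on one side.

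**Induction and Speculation.** The speed-up rests on two ideas. The first is that an induction over a complete binary tree of height $n$ can be carried out in $O(n)$ β-steps, even when its $2^n$ leaves carry arbitrary data. This requires the two induction hypotheses to be used side by side, whereas the two halves of a computation come one after the other. The second idea removes that dependency. We rewrite a program so that it predicts its own result, and separately prove that the prediction is right.

**Related Work.** Ketema and Simonsen [14] bound the lengths in confluence and Church–Rosser diagrams. Xi [17] gives a doubly exponential bound for standardizing a reduction, which Asperti and Lévy [5] improve to a factorial one for terms reducing to a Boolean. Our Theorem 8 is a singly exponential bound of this kind for conversions. Its proof uses de Carvalho's multi types [9], with weights inspired by those of Accattoli, Dal Lago, and Vanoni [4]. Asperti and Mairson [6] show that Lévy's family steps are unreasonable, but there one step contracts many redexes. We know of no earlier characterization of the computational power of conversion length.

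Courant and Leroy [10] give a checker that interleaves different proof attempts, and note that it can be exponential in the length of the shortest proof. Sect. 7 shows that, for ordinary β-conversions, such behavior is unavoidable. The question is a λ-calculus analogue of automatizability in proof complexity [8].

Three ingredients have classical ancestors. Our induction principle has the form of Goodstein's uniqueness rule [12]. Obtaining two instances from one copy is in the spirit of Stockmeyer and Meyer's encoding of computations by quantified formulas [16]. Calling a continuation on a constant in each branch of a case analysis is known in partial evaluation as The Trick [11].

**Proofs.** All proofs are collected in the Appendix.

## 2 Conversions and the Importance of Expanding

**Basics of λ.** We work with untyped terms up to α-equivalence. The size $|t|$ is the number of constructors of $t$, and $t\{x{\leftarrow}u\}$ is capture-avoiding substitution. Writing $t[\vec x]$ indicates that the free variables of $t$ are among $\vec x$, and then $t[\vec u]$ is their simultaneous substitution by $\vec u$. We use

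$$\mathsf{tt}:=\lambda pq.p\qquad \mathsf{ff}:=\lambda pq.q\qquad \mathsf I:=\lambda z.z\qquad \langle t,u\rangle:=\lambda s.s\,t\,u\qquad t\circ u:=\lambda z.t\,(u\,z).$$

Numerals are $\overline n:=\lambda fz.f^n z$. Binary strings are $\ulcorner w_1\dots w_m\urcorner:=\lambda f_0f_1z.f_{w_1}(\cdots(f_{w_m}z))$.

A *conversion* is a sequence $t_0,\dots,t_\ell$ in which $t_j\to_\beta t_{j+1}$ or $t_{j+1}\to_\beta t_j$ for each $j$. Its *length* is $\ell$ and its *size* is $\sum_j|t_j|$. It is a *valley* if all forward steps precede all backward ones.

We write $t\approx_\ell u$ if some conversion from $t$ to $u$ has length at most $\ell$. The relation $\approx_\ell$ is stable under substitution and under plugging in a context with one hole.

**Sharing a Conversion.** An expansion can gather any number of equal sub-terms. It can also gather two Boolean instances of the same open term.

**Lemma 1 (Sharing).** *Let $t\approx_\ell u$ and let $r$ be any term.*

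1. $r\{x{\leftarrow}t\}\approx_{\ell+2}r\{x{\leftarrow}u\}$.
2. *Fix a variable $i$, and write $t^0:=t\{i{\leftarrow}\mathsf{tt}\}$ and $t^1:=t\{i{\leftarrow}\mathsf{ff}\}$. Then*
$$r\{x{\leftarrow}t^0,y{\leftarrow}t^1\}\approx_{\ell+10}r\{x{\leftarrow}u^0,y{\leftarrow}u^1\}.$$

Iterating the second point handles $2^n$ sub-terms in $O(n)$ extra steps, provided that they are all instances of one term. The data of a computation do not look like that. We now put them in such a form.

**Tables and Oracles.** Let $\mathcal S$ be a finite set of closed terms. A *table* of height $0$ is an element of $\mathcal S$, and it is its own *value*. A table of height $n+1$ is $\mathsf{tt}\,d\,d'$ or $\mathsf{ff}\,d\,d'$, where $d$ and $d'$ are tables of height $n$. Its value is that of $d$ or of $d'$, respectively.

**Lemma 2 (Reading tables).** *Let the substitution $\theta$ map any number of variables to tables of height $n$, and let $\sigma$ map them to the corresponding values. Then $r\theta\approx_{8|\mathcal S|^2n}r\sigma$ for every term $r$.*

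Fix variables $i_1,\dots,i_n$. For $v\in\{0,1\}^j$, let $t|_v$ be $t$ with each $i_m$, for $m\le j$, replaced by $\mathsf{tt}$ if $v_m=0$ and by $\mathsf{ff}$ if $v_m=1$. The *oracle* of a family $(f_v)_{v\in\{0,1\}^n}$ in $\mathcal S$ is the open term $O:=O_\epsilon$, where

$$O_v:=f_v\ \text{ if }|v|=n,\qquad O_v:=i_{|v|+1}\,O_{v0}\,O_{v1}\ \text{ if }|v|<n.$$

For $|v|=n$, the term $O|_v$ is a table of height $n$ with value $f_v$. So Lemma 2, read backwards, replaces an arbitrary family by the instances of a single term. Here is a first application.

**Lemma 3 (Rebracketing).** *Let $n\ge1$ and $f_1,\dots,f_{2^n}\in\mathcal S$. Let $p$ be $f_1\circ\dots\circ f_{2^n}$, bracketed as a complete binary tree. Then*
$$p\approx_{O(|\mathcal S|^2n)}\lambda z.f_1(\cdots(f_{2^n}z)).$$

## 3 Induction at the Price of One Branch

Let $\vec\xi,\vec\xi_0,\vec\xi_1$ be disjoint tuples of variables of the same length.

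**Definition (Induction scheme).** A *scheme* consists of the following data.

- *Goal*: two terms $L[\vec\xi]$ and $R[\vec\xi]$.
- *Base*: a finite set $\mathcal B$ of tuples $\vec b$ of closed terms such that $L[\vec b]=_\beta R[\vec b]$.
- *Rules*: finitely many pairs of a tuple $\vec D[\vec\xi_0,\vec\xi_1]$ and a term $M[\vec\xi_0,\vec\xi_1,h_0,h_1]$ such that, for both $E=L$ and $E=R$,
$$E\big[\vec D[\vec\xi_0,\vec\xi_1]\big]\;=_\beta\;M\big[\vec\xi_0,\vec\xi_1,E[\vec\xi_0],E[\vec\xi_1]\big].\tag{1}$$

Label the leaves of a complete binary tree of height $n$ by elements of $\mathcal B$, and choose one rule for each depth. Label each inner node by $\vec D[\vec a_0,\vec a_1]$, where $\vec a_0$ and $\vec a_1$ label its children and $\vec D$ comes from the rule of its depth. We say that the label of the root has *height $n$*.

Equation (1) says that $L$ and $R$ satisfy the same recursion. The obvious induction proves $L[\vec a]=_\beta R[\vec a]$ by visiting all $2^n$ leaves. With expansions, it costs no more than visiting one branch.

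**Theorem 4 (Fast induction).** *For every scheme there is a constant $c$ such that $L[\vec a]\approx_{c(n+1)}R[\vec a]$ for every $\vec a$ of height $n$.*

## 4 Preliminaries: Sweeping Machines

Our Turing machines have one two-way infinite tape and at most two choices per step, and they halt with answer *yes* or *no*. Other standard variants differ by a polynomial, which is a constant factor after taking logarithms. We arrange their computations in a square.

**Definition (Sweeping machine).** A *sweeping machine* has an alphabet $\Gamma=\{1,\dots,g\}$ containing distinct letters $\square$, $\dashv$, $\gamma_0$ and three *exit letters* $\mathit{yes}$, $\mathit{no}$, $\mathit{retry}$. For each $s\in\{0,1,\#\}$, each $\alpha\in\Gamma$, and each non-exit $\gamma\in\Gamma$, it has two transitions $(\alpha,\gamma)\mapsto_s(\alpha',\gamma')$. It is *deterministic* if the two always coincide.

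Let $N\ge2$ and let $s_1s_2\dots$ be the sequence $w\#\#\dots$. An *$N$-run on $w$* starts from the row $\square^{N-1}{\dashv}$ and the *carry* $\gamma_0$, and makes $N$ sweeps. The $j$-th sweep visits the cells from left to right. At each cell it updates the content $\alpha$ and the carry $\gamma$ by a transition $\mapsto_{s_j}$. The carry passes from each sweep to the next.

A run is *proper* if an exit letter first appears as the carry after exactly $N^2$ transitions.

**Lemma 5.** *For every Turing machine $\mathcal M$ there is a sweeping machine, deterministic if $\mathcal M$ is, such that for all $w$ and $N\ge2$:*

1. *Every $N$-run on $w$ is proper.*
2. *If one of them ends with yes or no, then some computation of $\mathcal M$ on $w$ gives that answer.*
3. *If a computation on $w$ halts in $T$ steps and $N\ge|w|+2T+2$, then some $N$-run ends with its answer.*

## 5 Runs to Conversions

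Fix a deterministic sweeping machine. The constants in this section depend only on it.

**Programs.** We identify a letter $\alpha$ with the selector $\lambda z_1\dots z_g.z_\alpha$. A row of length $2^n$ is identified with the complete binary tree of pairs having its letters as leaves.

Programs take a continuation $k$, a row $a$, and a carry $b$. The program for one cell is $P^s:=\lambda kab.\,b\,H_1\cdots H_g$, where

$$H_\gamma:=\begin{cases}\gamma&\text{if }\gamma\text{ is an exit letter,}\\ a\,H_{1,\gamma}\cdots H_{g,\gamma}&\text{otherwise,}\end{cases}\qquad\quad H_{\alpha,\gamma}:=k\,\alpha'\gamma'\ \text{ if }(\alpha,\gamma)\mapsto_s(\alpha',\gamma').$$

Programs for the two halves of a row are combined by

$$K[k,e]:=\lambda e'.k\,\langle e,e'\rangle,\qquad J[p,k,a]:=\lambda em.\,p\,K[k,e]\,(a\,\mathsf{ff})\,m,$$
$$p_0\otimes p_1:=\lambda kab.\,p_0\,J[p_1,k,a]\,(a\,\mathsf{tt})\,b.$$

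A sweep is implemented by $\mathsf{Row}^s_0:=P^s$ and $\mathsf{Row}^s_{n+1}:=\mathsf{Row}^s_n\otimes\mathsf{Row}^s_n$. Consecutive sweeps are combined by $\circ$.

**Speculation.** If a program $p$ takes the row and carry $(x,y)$ to $(x',y')$, then $p\,k\,x\,y=_\beta k\,x'y'$. This equation is not a suitable goal for Theorem 4. To use it for the second half of $p$, one must first have used it for the first half. We split it into two equations involving a closed term $c$, the *guard*:

$$p\;=_\beta\;\lambda kab.\,c\,a\,b\,k\,(k\,x'y')\qquad\text{and}\qquad c\,x\,y\;=_\beta\;\lambda kz.z.\tag{2}$$

The first equation holds for *unknown* inputs $a$ and $b$. It singles out the branch of $p$ that returns $(x',y')$, and leaves the tests and all other branches in the guard. The predicted result is thus available to the rest of the program before any test is evaluated. The second equation says that, on the actual input, the guard selects the predicted branch.

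Each equation of (2) has its own induction scheme, in which the two halves are treated side by side.

**Proposition 6 (Speculation).** *Let $n\ge1$ and $N=2^n$. Consider a proper $N$-run from $(x,y)$ to $(x',y')$. Let $p$ be $\mathsf{Row}^{s_1}_n\circ\dots\circ\mathsf{Row}^{s_N}_n$, bracketed as a complete binary tree. Then $p\,k\,x\,y\approx_{O(n)}k\,x'y'$.*

**Reading the Input.** A Church string provides the sweeps as a linear chain, which Lemma 3 turns into a balanced tree. Set

$$\mathsf{Dbl}:=\lambda p.p\otimes p,\qquad \mathsf{Ext}:=\lambda s.s\,(\lambda or.\langle\langle o,o\rangle,\langle o,r\rangle\rangle),\qquad Q^s:=\nu\,\mathsf{Dbl}\,P^s,$$
$$\mathsf{Stage}[u,\nu]:=u\,Q^0\,Q^1\,\big(\nu\,\overline2\,Q^\#\,(Q^\#\,\mathsf I)\big)\,\big(\nu\,\mathsf{Ext}\,\langle\square,\dashv\rangle\,\mathsf{ff}\big)\,\gamma_0.$$

The term $\mathsf{Stage}[\ulcorner w\urcorner,\overline n]$ converts in $O(n)$ steps to the exit letter of the $2^n$-run on $w$. Trying $n=1,2,4,\dots$ gives a term that needs no time bound in advance.

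**Theorem 7 (Runs to conversions).** *For every deterministic Turing machine $\mathcal M$ there are a closed term $t_{\mathcal M}$ and a constant $c$ with the following property. If $\mathcal M$ halts on $w$ in $T$ steps, then*
$$t_{\mathcal M}\ulcorner w\urcorner\;\approx_{c\log_2(|w|+T+2)}\;b,$$
*where $b$ is $\mathsf{tt}$ if the answer is yes and $\mathsf{ff}$ if it is no.*

## 6 Conversions to Runs

For the converse, we give terms a weight that decreases along head steps. It never increases along a reduction, and it grows by a factor of at most four along an expansion.

**Theorem 8 (Conversions to evaluations).** *If $t\approx_\ell b$ with $b\in\{\mathsf{tt},\mathsf{ff}\}$, then leftmost evaluation takes $t$ to $b$ in at most $3\cdot4^\ell$ steps.*

The bound does not depend on the sizes of the terms. The external strategy is diamond and contains the leftmost one, and EXAM runs project on it [1]. The same bound therefore holds for the β-transitions of the EXAM, whatever the scheduler.

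To pass to Turing machines we use Accattoli and Dal Lago's theorem [3]. If leftmost evaluation normalizes $t$ in $m$ steps, then a shared representation of the normal form can be computed in time polynomial in $m$ and $|t|$. Moreover, such representations can be compared in polynomial time.

**Theorem 9 (Conversion length is the logarithm of time).** *Let $\ell(n)\ge\log_2(n+2)$. A language is decided by a closed λ-term in $O(\ell(n))$ conversion steps if and only if it is in $\mathrm{DTIME}(2^{O(\ell(n))})$. In particular:*

| Conversion steps | Class |
|---|---|
| $O(\log n)$ | P |
| $O(n)$ | E |
| $n^{O(1)}$ | EXP |

A *checker* is an algorithm that takes two terms and accepts only if they are β-convertible. It may diverge.

**Corollary 10.** *There is $\varepsilon>0$ such that no checker accepts all pairs $t\approx_\ell b$, with $b$ a Boolean, in time $2^{\varepsilon\ell}\,|t|^{O(1)}$.*

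## 7 Further Equations and Further Measures

**Arbitrary Equations.** The composition $f\circ g$ is constant as soon as one of $f$ and $g$ is, and proving so does not require looking at the other one. Composition thus acts as a disjunction in which the conversion chooses the side. Together with speculation, this captures non-determinism.

**Theorem 11 (Non-deterministic runs to conversions).** *Let $\mathcal M$ be a non-deterministic Turing machine. From $w$ and $n\ge1$ one can build, in time polynomial in $|w|+n$, a closed term $W$ such that:*

1. *If $\mathcal M$ accepts $w$ in $T$ steps and $2^n\ge|w|+2T+2$, then $W\,\mathsf{tt}\approx_{O(n)}W\,\mathsf{ff}$.*
2. *If $\mathcal M$ does not accept $w$, then $W\,\mathsf{tt}\ne_\beta W\,\mathsf{ff}$.*

Evaluations also pass through very large terms, and there the remedy is sharing. For conversions no such remedy exists. Call *verifier* any polynomial-time predicate $V(t,u,\pi)$, with $\pi$ an arbitrary string, that holds only if $t=_\beta u$.

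**Corollary 12 (No sharing for conversions).** *There is no verifier such that every pair $t\approx_\ell u$ has a certificate $\pi$ of size polynomial in $|t|+|u|+\ell$.*

**The Size of Conversions.** A more modest goal is a checker that is fast whenever there is a conversion small enough to be written in full. Below, $\varphi$ is a propositional formula over $\vee$ and $\neg$, and $|\varphi|$ is its number of nodes.

**Theorem 13 (Small conversions).** *From $\varphi$ one can build in polynomial time closed terms $W_\varphi$ and $E_\varphi$ such that:*

1. *If $\varphi$ is satisfiable, then $W_\varphi\,\mathsf{tt}$ and $W_\varphi\,\mathsf{ff}$ are joined by a valley of length $O(|\varphi|)$ and polynomial size. Otherwise they are not convertible.*
2. *If $\varphi$ is satisfiable, then $E_\varphi$ has a conversion of polynomial size to $\mathsf{tt}$. Otherwise $E_\varphi=_\beta\mathsf{ff}$.*

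**Corollary 14 (Optimal checkers).**

1. *A checker that accepts every convertible pair in time polynomial in the size of its smallest conversion exists if and only if $\mathrm P=\mathrm{NP}$. The same holds if only valleys, or only conversions to $\mathsf{tt}$, are considered.*
2. *Under the exponential time hypothesis, there is $\varepsilon>0$ such that no checker accepts all pairs joined by a valley of length $\ell$ and size $s$ in time $2^{\varepsilon\ell}s^{O(1)}$.*

## 8 Conclusions

The same β-steps measure time when they follow the leftmost strategy, and the logarithm of time when they may be taken freely in both directions. For Boolean results, replacing conversion by evaluation therefore costs exactly one exponential, and no improvement in scheduling or sharing can remove it.

For equations between two arbitrary terms we have proved only a lower bound. We do not know whether every equation with a conversion of length $\ell$ has a certificate of size exponential in a polynomial of $\ell$ and the sizes of the two terms. A positive answer would match Theorem 11.

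# Proof Appendix

The sections below follow those of the paper. We write $\to^m$ for $m$ β-steps.

## A Conversions and the Importance of Expanding

**Proof of Lemma 1.**

1. We have $r\{x{\leftarrow}t\}\leftarrow(\lambda x.r)\,t\approx_\ell(\lambda x.r)\,u\to r\{x{\leftarrow}u\}$.
2. For a fresh $f$,
$$\big(\lambda f.(\lambda xy.r)(f\,\mathsf{tt})(f\,\mathsf{ff})\big)(\lambda i.t)\;\to^3\;(\lambda xy.r)\,t^0\,t^1\;\to^2\;r\{x{\leftarrow}t^0,y{\leftarrow}t^1\}.$$
Take these five steps backwards, convert the single occurrence of $t$ to $u$, and take the same five steps forwards. ∎

**Proof of Lemma 2.** By induction on $n$, the case $n=0$ being trivial. At the bottom of the tables substituted in $r\theta$ there are pairwise disjoint occurrences of tables of height $1$. There are at most $2|\mathcal S|^2$ different tables of height $1$. Each is closed and reduces to its value in two steps.

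By Lemma 1.1, all the bottom occurrences of one such table are replaced by its value in four steps. After at most $8|\mathcal S|^2$ steps, every substituted table has become a table of height $n-1$ with the same value. ∎

**Proof of Lemma 3.** Index the $f$'s by $\{0,1\}^n$ in lexicographic order, and let $O$ be their oracle. For $j=n,\dots,1$ define

$$G_n:=O,\qquad G_{j-1}:=G_j^0\circ G_j^1,\qquad Y_n:=O\,z,\qquad Y_{j-1}:=Y_j^0\{z{\leftarrow}Y_j^1\},$$

where the superscripts instantiate $i_j$ as in Lemma 1.2.

We have $G_{n-1}=\lambda z.Y_{n-1}$. If $G_j\approx_\ell\lambda z.Y_j$, then Lemma 1.2 gives

$$G_{j-1}\approx_{\ell+10}(\lambda z.Y_j^0)\circ(\lambda z.Y_j^1)\to^2\lambda z.Y_{j-1}.$$

Hence $G_0\approx_{12n}\lambda z.Y_0$. These are the two terms of the statement with each $f_v$ replaced by the table $O|_v$. Apply Lemma 2 to both. ∎

## B Induction at the Price of One Branch

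**Proof of Theorem 4.** Choose $m$ so that each of the finitely many equations required of the scheme has a conversion of length at most $m$. Let $\mathcal S$ be the set of components of the tuples in $\mathcal B$. Consider the tree producing $\vec a$. Let $\vec b_v$ be its leaves, for $v\in\{0,1\}^n$, and let $(\vec D_j,M_j)$ be its rule at depth $j$.

*The unfolded recursion.* Take a tuple of fresh variables $\vec z_v$ for each leaf. For $E\in\{L,R\}$ define

$$\begin{aligned}\vec A_v&:=\vec z_v,&U^E_v&:=E[\vec z_v]&&\text{if }|v|=n,\\ \vec A_v&:=\vec D_{|v|}[\vec A_{v0},\vec A_{v1}],\quad&U^E_v&:=M_{|v|}[\vec A_{v0},\vec A_{v1},U^E_{v0},U^E_{v1}]\quad&&\text{if }|v|<n.\end{aligned}$$

Let $\sigma$ map each $\vec z_v$ to $\vec b_v$, so that $\vec a=\vec A_\epsilon\sigma$. We prove

$$L[\vec a]\;\approx_{O(n)}\;U^L_\epsilon\sigma\;\approx_{O(1)}\;U^R_\epsilon\sigma\;\approx_{O(n)}\;R[\vec a].$$

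*The middle conversion.* The terms $U^L_\epsilon\sigma$ and $U^R_\epsilon\sigma$ differ only at pairwise disjoint positions, where one has the closed term $L[\vec b_v]$ and the other has $R[\vec b_v]$. There are at most $|\mathcal B|$ different such pairs. Applying Lemma 1.1 to each takes at most $|\mathcal B|(m+2)$ steps in total.

*The outer conversions.* Fix $E$. Let $\vec O$ be the tuple of oracles of $(\vec b_v)_v$, one for each component. Define $\vec G_j$ and $V_j$, with free variables among $i_1,\dots,i_j$, by

$$\begin{aligned}\vec G_n&:=\vec O,&V_n&:=E[\vec O],\\ \vec G_{j-1}&:=\vec D_{j-1}[\vec G_j^0,\vec G_j^1],\quad&V_{j-1}&:=M_{j-1}[\vec G_j^0,\vec G_j^1,V_j^0,V_j^1],\end{aligned}$$

where the superscripts instantiate $i_j$.

We have $E[\vec G_n]=V_n$. Suppose that $E[\vec G_j]\approx_\ell V_j$. An instance of (1), followed by Lemma 1.2, gives

$$E[\vec G_{j-1}]\;\approx_m\;M_{j-1}\big[\vec G_j^0,\vec G_j^1,(E[\vec G_j])^0,(E[\vec G_j])^1\big]\;\approx_{\ell+10}\;V_{j-1}.$$

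Hence $E[\vec G_0]\approx_{(m+10)n}V_0$.

Let $\theta$ map each $\vec z_v$ to $\vec O|_v$, a tuple of tables of height $n$ with values $\vec b_v$. The recursions defining $\vec G,V$ and $\vec A,U^E$ have the same form. Thus a downward induction on $j$ gives $\vec G_j|_v=\vec A_v\theta$ and $V_j|_v=U^E_v\theta$ for all $v\in\{0,1\}^j$. Taking $j=0$ and using Lemma 2 twice,

$$E[\vec a]=E[\vec A_\epsilon]\sigma\;\approx_{8|\mathcal S|^2n}\;E[\vec A_\epsilon]\theta\;\approx_{(m+10)n}\;U^E_\epsilon\theta\;\approx_{8|\mathcal S|^2n}\;U^E_\epsilon\sigma.\qquad∎$$

## C Preliminaries: Sweeping Machines

**Proof of Lemma 5.** The input of $\mathcal M$ starts at position $0$, under the head. We let final states loop. Let $\Delta$ consist of the tape symbols and of the pairs of a state and a tape symbol. If $\mathcal M$ is deterministic, a function $\rho:\Delta^3\to\Delta$ gives the next content of a position from its content and those of its two neighbors.

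If $\mathcal M$ is not deterministic, we record in each state the choice to be made at the next step. Then $\rho$ is determined except for the choice recorded in a newly written state. The two transitions of the sweeping machine make that choice.

A cell holds an element of $\Delta$, a *mark* bit, and a bit telling whether it is the last cell. The letters $\square$ and $\dashv$ are blank and unmarked. The last-cell bit lets the carry, which is a finite memory, know when a new sweep starts. The sweeps behave as follows.

- Every sweep marks the first unmarked cell.
- A sweep controlled by $s\in\{0,1\}$ writes $s$ in the cell that it marks.
- The first sweep controlled by $\#$ adds the initial state to cell $0$.
- Every later sweep replaces the content $d_j$ of each cell $j$ by $\rho(d_{j-2},d_{j-1},d_j)$, where $d_{-2}$ and $d_{-1}$ are blank. The carry holds the two previous contents.
- When a final state is written, the carry records its answer for the rest of the run.
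- The transition that marks the last cell sets the carry to the recorded answer, or to *retry* if there is none. No other transition produces an exit letter.

The last cell is marked by the last transition of sweep $N$, which gives point 1.

After $m$ sweeps of the fourth kind, cell $j$ holds the content of position $j-m$ at time $m$ in a computation of $\mathcal M$ on $w$. This follows by induction on $m$, since the positions below $-m$ are blank at time $m$ and no cell depends on the cells to its right. Point 2 follows.

A computation halting at time $T$ has its head in $[-T,T]$. Its final state is therefore written in a cell $j\le2T$ during sweep $|w|+1+T$, which gives point 3. ∎

## D Runs to Conversions

**Proof of Proposition 6.** We define two schemes over tuples $(p,c,x,y,x',y')$. Subscripts $0$ and $1$ denote the variables of the two children. Put

$$\mathsf{Sp}[c,x',y']:=\lambda kab.\,c\,a\,b\,k\,(k\,x'y'),\qquad S_0:=\mathsf{Sp}[c_0,x_0',y_0'],\qquad S_1:=\mathsf{Sp}[c_1,x_1',y_1'].$$

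*Base.* Both schemes have one tuple $(P^s,C,\alpha,\gamma,\alpha',\gamma')$ for each transition $(\alpha,\gamma)\mapsto_s(\alpha',\gamma')$. Here $C:=\lambda abkz.B$, where $B$ is the body of $P^s$ with the branch $H_{\alpha,\gamma}$ replaced by $z$. Then

$$\mathsf{Sp}[C,\alpha',\gamma']\to^4P^s\qquad\text{and}\qquad C\,\alpha\,\gamma\to^{2+2g}\lambda kz.z.\tag{3}$$

*Rules.* Both schemes have two rules, with tuples

$$\begin{aligned}\vec D^\otimes&:=\big(p_0\otimes p_1,\ c^\otimes,\ \langle x_0,x_1\rangle,\ y_0,\ \langle x_0',x_1'\rangle,\ y_1'\big),\\ \vec D^\circ&:=\big(p_0\circ p_1,\ c^\circ,\ x_0,\ y_0,\ x_1',\ y_1'\big).\end{aligned}$$

Abbreviating $J:=J[S_1,k,a]$ and $K:=K[k,x_0']$, the guards are

$$\begin{aligned}c^\otimes&:=\lambda abkz.\,c_0\,(a\,\mathsf{tt})\,b\,J\,\big(c_1\,(a\,\mathsf{ff})\,\hat y\,K\,z\big),\\ c^\circ&:=\lambda abkz.\,c_0\,a\,b\,(S_1k)\,\big(c_1\,\hat x\,\hat y\,k\,z\big).\end{aligned}$$

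The pair $(\hat x,\hat y)$ stands for $(x_0',y_0')$ in the first scheme and for $(x_1,y_1)$ in the second.

*First scheme.* The goal is $L:=p$ and $R:=\mathsf{Sp}[c,x',y']$. The terms $M$ are $h_0\otimes h_1$ and $h_0\circ h_1$. The base equations hold by (3). For $L$, equation (1) is an identity. For $R$ we compute

$$\begin{aligned}S_0\otimes S_1&\to^3\lambda kab.\,c_0\,(a\,\mathsf{tt})\,b\,J\,(J\,x_0'y_0')\\&\to^2\lambda kab.\,c_0\,(a\,\mathsf{tt})\,b\,J\,\big(S_1\,K\,(a\,\mathsf{ff})\,y_0'\big)\\&\to^4\lambda kab.\,c_0\,(a\,\mathsf{tt})\,b\,J\,\big(c_1\,(a\,\mathsf{ff})\,y_0'\,K\,(k\,\langle x_0',x_1'\rangle\,y_1')\big),\\[4pt] S_0\circ S_1&\to\ \lambda kab.\,c_0\,a\,b\,(S_1k)\,(S_1\,k\,x_0'y_0')\\&\to^3\lambda kab.\,c_0\,a\,b\,(S_1k)\,\big(c_1\,x_0'y_0'\,k\,(k\,x_1'y_1')\big).\end{aligned}$$

The terms $R[\vec D^\otimes]$ and $R[\vec D^\circ]$ reduce to the same two results, in four steps each.

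*Second scheme.* The goal is $L:=c\,x\,y$ and $R:=\lambda kz.z$. The base equations hold by (3). For both rules we take $M:=\lambda kz.\,h_0\,J_0\,(h_1\,J_1\,z)$, where

$$(J_0,J_1):=\big(J[S_1,k,\langle x_0,x_1\rangle],\,K\big)\ \text{ for }\otimes,\qquad (J_0,J_1):=(S_1k,\,k)\ \text{ for }\circ.$$

In $L[\vec D]$, contract the two outer redexes. In the case of $\otimes$, also reduce the arguments $\langle x_0,x_1\rangle\,\mathsf{tt}$ of $c_0$ and $\langle x_0,x_1\rangle\,\mathsf{ff}$ of $c_1$. In both cases the result is

$$\lambda kz.\,(c_0\,x_0\,y_0)\,J_0\,\big((c_1\,x_1\,y_1)\,J_1\,z\big),$$

which is (1) for $L$. For $R$, we have $\lambda kz.\,R\,J_0\,(R\,J_1\,z)\to^4R$.

*Applying the schemes.* Take the complete binary tree of height $2n$ whose leaves are the $N^2$ transitions of the run, in order. Use $\circ$ at the top $n$ depths and $\otimes$ at the others.

In either scheme, a node is labeled with the program of the corresponding segment of the run, and with the rows and carries before and after that segment. Hence $y_1=y_0'$ at every inner node, and $x_1=x_0'$ at every $\circ$-node. By induction from the leaves, the two schemes assign *the same* guard to each node.

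The root therefore has the same label $(p,c,x,y,x',y')$ in both schemes. Two applications of Theorem 4 give

$$p\,k\,x\,y\approx_{O(n)}\mathsf{Sp}[c,x',y']\,k\,x\,y\to^3c\,x\,y\,k\,(k\,x'y')\approx_{O(n)}(\lambda kz.z)\,k\,(k\,x'y')\to^2k\,x'y'.\quad∎$$

**Proof of Theorem 7.** Take the sweeping machine of Lemma 5.

*One stage.* Let $n\ge1$ and $N=2^n$. In $\mathsf{Stage}[\ulcorner w\urcorner,\overline n]$, reduce each iteration starting from its innermost application.

- Each of the four terms $\overline n\,\mathsf{Dbl}\,P^s$ reduces to $\mathsf{Row}^s_n$ in $n+2$ steps.
- We have $\overline2\,f\to\lambda z.f^2z$ and $\overline2\,(\lambda z.f^mz)\to^3\lambda z.f^{2m}z$. Hence $\overline n\,\overline2\,f\,(f\,\mathsf I)$ reduces to $f^{N+1}\mathsf I$ in $O(n)$ steps, in particular for $f=\mathsf{Row}^\#_n$.
- Each application of $\mathsf{Ext}$ to a pair takes four steps. Hence $\overline n\,\mathsf{Ext}\,\langle\square,\dashv\rangle\,\mathsf{ff}$ reduces in $O(n)$ steps to the initial row $x=\square^{N-1}{\dashv}$.

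Three more steps substitute the first three arguments of $\ulcorner w\urcorner$. The resulting chain has at least $N+1$ sweeps, so the term is

$$\mathsf{Row}^{s_1}_n\big(\cdots(\mathsf{Row}^{s_N}_n\,\kappa)\big)\,x\,\gamma_0,\qquad\text{where }\kappa=\mathsf{Row}^{s_{N+1}}_n\,r\text{ for a closed }r.$$

Abstract $\kappa$ by one expansion, and apply Lemma 3 with the three terms $\mathsf{Row}^s_n$ as $\mathcal S$. With $p$ as in Proposition 6, we get

$$\mathsf{Stage}[\ulcorner w\urcorner,\overline n]\approx_{O(n)}p\,\kappa\,x\,\gamma_0.\tag{4}$$

By Proposition 6, this converts in $O(n)$ steps to $\kappa\,x'\gamma$, where $\gamma$ is the exit letter of the run. For all terms $r$ and $u$,

$$\mathsf{Row}^s_{j+1}\,r\,u\,\gamma\to^3\mathsf{Row}^s_j\,J[\mathsf{Row}^s_j,r,u]\,(u\,\mathsf{tt})\,\gamma\qquad\text{and}\qquad P^s\,r\,u\,\gamma\to^{3+g}H_\gamma.\tag{5}$$

Since $H_\gamma=\gamma$, the stage converts to $\gamma$ in $O(n)$ steps.

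*The loop.* Let $\Theta$ be Turing's fixed-point combinator, which satisfies $\Theta h\to^2h(\Theta h)$. Define

$$\mathsf{Loop}:=\Theta\big(\lambda l\nu u.\,\mathsf{Stage}[u,\nu]\,t_1\cdots t_g\big),\qquad t_{\mathcal M}:=\mathsf{Loop}\,\overline1,$$

where $t_{\mathit{yes}}:=\mathsf{tt}$, $t_{\mathit{retry}}:=l\,(\lambda fz.\nu f(\nu fz))\,u$, and the other $t_\gamma$ are $\mathsf{ff}$.

Then $\mathsf{Loop}\,\overline n\,\ulcorner w\urcorner$ converts in $O(n)$ steps either to the right answer or to $\mathsf{Loop}\,\overline{2n}\,\ulcorner w\urcorner$. By Lemma 5, the first case occurs at the latest when $2^n\ge|w|+2T+2$. The last stage thus has $n=O(\log(|w|+T+2))$, and the costs of the stages form a geometric sum. ∎

## E Conversions to Runs

**Proof of Theorem 8.** Types are $A::=\star\mid\mathcal A\to A$, where $\mathcal A$ is a finite multiset of types. Environments $\Phi$ map variables to multisets and are added pointwise. The rules, with $m\ge0$, are

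$$\frac{}{x:[A]\vdash x:A}\qquad\frac{\Phi,x:\mathcal A\vdash t:B}{\Phi\vdash\lambda x.t:\mathcal A\to B}\qquad\frac{\Phi\vdash t:[A_1,\dots,A_m]\to B\quad(\Phi_j\vdash u:A_j)_{1\le j\le m}}{\Phi+\sum_j\Phi_j\vdash t\,u:B}$$

Let $|\star|:=1$ and $|\mathcal A\to B|:=|\mathcal A|+|B|+1$. The size of a multiset or an environment is the sum of the sizes of its types. The *weight* $\omega(\pi)$ of a derivation is its number of abstraction rules plus the sum of $|A|$ over its axioms $x:[A]\vdash x:A$.

Every derivation $\pi$ of $\Phi\vdash t:A$ satisfies

$$1\le\omega(\pi)\qquad\text{and}\qquad|\Phi|+|A|\le2\,\omega(\pi).\tag{6}$$

The first inequality holds because $\pi$ contains an axiom. The second is an equality for axioms. An abstraction adds $1$ to its left side and $2$ to its right side. In an application, the left side is at most the sum of the left sides of the premises.

Now let $t\to_\beta u$ by contracting $(\lambda x.r)\,s$. We follow the weights through the usual proofs of subject reduction and expansion.

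In a derivation $\pi$ for $t$, the redex is typed by $q\ge0$ disjoint sub-derivations. Each ends with an application whose left premise is an abstraction. It contains a derivation for $r$ whose axioms on $x$ match its derivations for $s$ one to one. Replace those axioms by the derivations for $s$, and remove the last two rules. This yields a derivation $\pi'$ for $u$ with the same environment and type.

Conversely, start from any derivation $\pi'$ for $u$. In each sub-derivation typing the contractum, cut out the derivations typing the substituted copies of $s$. Put axioms on $x$ in their place, and add the two rules. This yields a derivation $\pi$ for $t$ with the same environment and type.

In both directions,

$$\omega(\pi)=\omega(\pi')+q+\sum_j|A_j|,$$

where $A_j$ ranges over the types of all the moved derivations for $s$. These derivations are pairwise disjoint in $\pi'$, so (6) gives $\sum_j|A_j|\le2\omega(\pi')$. The $q$ derivations of the contractum are pairwise disjoint too, so $q\le\omega(\pi')$. Hence

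$$\omega(\pi')+q\;\le\;\omega(\pi)\;\le\;4\,\omega(\pi').$$

The Boolean $b$ has a derivation of weight $3$. Transporting it along the conversion gives a derivation for $t$ of weight at most $3\cdot4^\ell$.

A head redex has $q=1$. So head reduction from $t$ stops within $3\cdot4^\ell$ steps, at some term $\lambda x_1\dots x_m.y\,u_1\cdots u_{m'}$. By Church–Rosser this term reduces to $b$. Reduction preserves its initial abstractions, its head variable, and its number of arguments, so the term is $b$ itself. Head steps are leftmost steps, which concludes the proof. ∎

**Proof of Theorem 9.** Suppose that a machine decides the language in time $2^{O(\ell(n))}$. Theorem 7 gives conversions of length $O(\log(n+2+2^{O(\ell(n))}))=O(\ell(n))$.

Conversely, suppose that $t$ decides it in $O(\ell(n))$ conversion steps. By Theorem 8, leftmost evaluation of $t\ulcorner w\urcorner$ takes $2^{O(\ell(n))}$ steps. By [3], the result is found in time polynomial in that number and in $n$, which is $2^{O(\ell(n))}$. ∎

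**Proof of Corollary 10.** By the time hierarchy theorem, some language in E is not in $\mathrm{DTIME}(4^n)$. By Theorem 9, a term $t$ decides it in $c(n+1)$ conversion steps for some $c$. Let $\varepsilon:=1/c$. Running the supposed checker in parallel on $(t\ulcorner w\urcorner,\mathsf{tt})$ and $(t\ulcorner w\urcorner,\mathsf{ff})$ decides the language in time $2^nn^{O(1)}$, a contradiction. ∎

## F Further Equations and Further Measures

**Proof of Theorem 11.** Take the sweeping machine of Lemma 5, and change only the branches of the cell programs. Put $H_{\mathit{yes}}:=\lambda e.\mathsf{tt}$ and $H_{\mathit{no}}:=H_{\mathit{retry}}:=\mathsf I$. If the two transitions from $(\alpha,\gamma)$ lead to $(\alpha_1,\gamma_1)$ and $(\alpha_2,\gamma_2)$, put

$$H_{\alpha,\gamma}:=(k\,\alpha_1\gamma_1)\circ(k\,\alpha_2\gamma_2).$$

Let $W:=\mathsf{Stage}[\ulcorner w\urcorner,\overline n]$. Facts (4) and (5) still hold, with the same proofs.

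*Point 1.* We extend the tuples of Proposition 6 by two components $f$ and $d$. The base guard $C$ of a transition now replaces only the chosen factor of $H_{\alpha,\gamma}$ by $z$. We still have $\mathsf{Sp}[C,\alpha',\gamma']\to^4P^s$, so the first scheme remains valid.

In the second scheme we keep $L$ and $M$, and take

$$R:=\lambda kze.\,f\,k\,\big(z\,(d\,k\,e)\big).$$

In the base, $(f,d)$ is $(\mathsf{ff},\langle\alpha_2,\gamma_2\rangle)$ for the first transition and $(\langle\alpha_1,\gamma_1\rangle,\mathsf{ff})$ for the second. Then $C\,\alpha\,\gamma$ and $R$ have a common reduct, namely $\lambda kze.z\,(k\,\alpha_2\gamma_2\,e)$ and $\lambda kze.k\,\alpha_1\gamma_1\,(z\,e)$ respectively.

In the rules, the new components are

$$f:=\lambda ke.\,f_0\,J_0\,(f_1\,J_1\,e),\qquad d:=\lambda ke.\,d_1\,J_1\,(d_0\,J_0\,e).$$

Equation (1) for $L$ is unchanged. For $R$, both sides reduce to

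$$\lambda kze.\,f_0\,J_0\,\Big(f_1\,J_1\,\big(z\,(d_1\,J_1\,(d_0\,J_0\,e))\big)\Big).$$

By Lemma 5, some $2^n$-run ends with *yes*. Apply Theorem 4 to both schemes on this run. Together with (4) and (5), we obtain closed terms $f$ and $d$ such that, for a variable $e$,

$$W\,e\;\approx_{O(n)}\;f\,\kappa\,\big(\kappa\,x'\,\mathit{yes}\,(d\,\kappa\,e)\big)\;\approx_{O(n)}\;f\,\kappa\,\mathsf{tt}.$$

The last term is closed. Substituting $\mathsf{tt}$ and $\mathsf{ff}$ for $e$ gives $W\,\mathsf{tt}\approx_{O(n)}W\,\mathsf{ff}$.

*Point 2.* Let $q$ be a term $\mathsf{Row}^s_j$, or a composition of such terms with the same $j$. Let $x$ be a row of length $2^j$ and $y$ a non-exit carry. Assume that no execution of the corresponding sweeps from $(x,y)$ produces an exit letter before its last transition. We claim that, if a term $r$ satisfies $r\,x'y'=_\beta\mathsf I$ for every possible result $(x',y')$, then $q\,r\,x\,y=_\beta\mathsf I$.

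The proof is by induction on $q$.

- For a cell, $q\,r\,x\,y=_\beta\mathsf I\circ\mathsf I=_\beta\mathsf I$.
- For $q_0\circ q_1$, the term equals $q_0\,(q_1r)\,x\,y$. Apply the induction hypothesis to $q_1$ and then to $q_0$.
- For $q_0\otimes q_1$ and $x=\langle x_0,x_1\rangle$, the term equals $q_0\,J[q_1,r,x]\,x_0\,y$. Moreover, $J[q_1,r,x]\,x_0'y_0'=_\beta q_1\,K[r,x_0']\,x_1\,y_0'$ and $K[r,x_0']\,x_1'y_1'=_\beta r\,\langle x_0',x_1'\rangle\,y_1'$. Again apply the induction hypothesis to $q_1$ and then to $q_0$.

If $\mathcal M$ does not accept $w$, then no run ends with *yes*. By (5), $\kappa\,x'y'=_\beta\mathsf I$ for every result of a run. By (4) and the claim, $W=_\beta\mathsf I$. Thus $W\,\mathsf{tt}$ and $W\,\mathsf{ff}$ have different normal forms. ∎

**Proof of Corollary 12.** By the non-deterministic time hierarchy theorem [15], some language in $\mathrm{NTIME}(2^{O(n)})$ is not in NP. Apply Theorem 11 to it, with $n$ linear in $|w|+1$. Given a verifier as in the statement, $w$ would be in the language exactly when $(W\,\mathsf{tt},W\,\mathsf{ff})$ has a certificate of polynomial size. The language would then be in NP. ∎

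**Proof of Theorem 13.** Let $m:=|\varphi|$, and let $x_1,\dots,x_n$ be the variables of $\varphi$, so that $n\le m$. Define

$$\mathsf{Or}:=\lambda abpq.\,a\,(b\,p\,p)\,(b\,p\,q),\qquad\mathsf{Not}:=\lambda apq.\,a\,q\,p,$$
$$\mathsf{Both}:=\lambda f.(f\,\mathsf{tt})\circ(f\,\mathsf{ff}),\qquad\mathsf{Some}:=\lambda f.\,\mathsf{Or}\,(f\,\mathsf{tt})\,(f\,\mathsf{ff}).$$

Let $\hat\varphi$ be $\varphi$ written with $\mathsf{Or}$ and $\mathsf{Not}$. A superscript $v\in\{\mathsf{tt},\mathsf{ff}\}^j$ denotes substitution for $x_1,\dots,x_j$. For a full assignment $v$, bottom-up evaluation takes $\hat\varphi^v$ to its truth value in $O(m)$ steps, through terms of size $O(m)$.

*Point 1.* Let $W_n:=\lambda e.\hat\varphi\,\mathsf{tt}\,e$ and $W_{j-1}:=\mathsf{Both}\,(\lambda x_j.W_j)$, and put $W_\varphi:=W_0$.

If $\varphi$ is unsatisfiable, a downward induction on $j$ gives $W_j^v=_\beta\mathsf I$ for all $v\in\{\mathsf{tt},\mathsf{ff}\}^j$. Hence $W_\varphi\,\mathsf{tt}\ne_\beta W_\varphi\,\mathsf{ff}$.

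Suppose that $v^*$ satisfies $\varphi$. For every term $r$,

$$W_{j-1}^v\,r\to^4W_j^{v\,\mathsf{tt}}\,(W_j^{v\,\mathsf{ff}}\,r).$$

Start from $W_0\,e$, and at each level continue with the factor selected by $v^*$. After $4n$ steps we reach $u_1(\cdots(u_h\,(W_n^{v^*}r)))$, where the $u$'s are closed and $e$ occurs only in $r$. Then $W_n^{v^*}r$ reduces to $\mathsf{tt}$ in $O(m)$ steps.

The result is closed, so it is a common reduct of $W_0\,\mathsf{tt}$ and $W_0\,\mathsf{ff}$. All the terms involved have size $O(m^2)$.

*Point 2.* Let $E_n:=\hat\varphi$ and $E_{j-1}:=\mathsf{Some}\,(\lambda x_j.E_j)$, and put $E_\varphi:=E_0$. This term equals the disjunction of all values of $\varphi$, which settles the unsatisfiable case.

Write $t^\dagger:=\lambda z.t\,z\,z$. We first show that $(E_j^v)^\dagger$ has a conversion of polynomial size to $\mathsf I$, for every $v\in\{\mathsf{tt},\mathsf{ff}\}^j$. We use three laws:

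$$(\mathsf{Not}\,t)^\dagger=_\beta t^\dagger,\qquad(\mathsf{Or}\,t\,u)^\dagger=_\beta t^\dagger\circ u^\dagger,\qquad(\mathsf{Some}\,(\lambda x.t))^\dagger=_\beta\mathsf{Both}\,(\lambda x.t^\dagger).$$

The first is a reduction. In the second, both sides reduce to $\lambda z.t\,(u\,z\,z)\,(u\,z\,z)$. The third follows from the second after unfolding $\mathsf{Some}$ and $\mathsf{Both}$. Each takes $O(1)$ steps, through terms of size linear in that of its left side.

Applied from the outside in, the laws convert $(E_j^v)^\dagger$ to the term

$$\mathsf{Both}\,(\lambda x_{j+1}.\cdots\mathsf{Both}\,(\lambda x_n.G))$$

of size $O(m)$, where $G$ is built by $\circ$ from $\mathsf{tt}^\dagger$, $\mathsf{ff}^\dagger$, and the terms $x_l^\dagger$ with $l>j$.

Both $\mathsf{tt}^\dagger$ and $\mathsf{ff}^\dagger$ reduce to $\mathsf I$. So if $r'$ is $r$ with each $x^\dagger$ replaced by $\mathsf I$, then $\mathsf{Both}\,(\lambda x.r)$ and $\mathsf{Both}\,(\lambda x.r')$ have the common reduct $r'\{x{\leftarrow}\mathsf{tt}\}\circ r'\{x{\leftarrow}\mathsf{ff}\}$.

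Use this conversion for each of $x_{j+1},\dots,x_n$ in turn. Each use takes $O(m)$ steps through terms of size $O(m)$, and ends in a term no larger than the one it started from. Afterwards $G$ is closed and reduces to $\mathsf I$. Finally, reduce $\mathsf{Both}\,(\lambda x.\mathsf I)$ to $\mathsf I$ from the inside out. The whole conversion has $O(m^2)$ terms, each of size $O(m)$.

Now suppose that $v^*$ satisfies $\varphi$. Unfold $E_{j-1}^v\to^3\mathsf{Or}\,E_j^{v\,\mathsf{tt}}\,E_j^{v\,\mathsf{ff}}$ along $v^*$, and evaluate $\hat\varphi^{v^*}$ to $\mathsf{tt}$. This leaves $n$ nested disjunctions, each with a side term $s$ of the form $E_j^v$.

Both $\mathsf{Or}\,\mathsf{tt}\,s$ and $\mathsf{Or}\,s\,\mathsf{tt}$ reduce to $\lambda pq.s\,p\,p$. This expands to $\lambda pq.s^\dagger p$, which converts to $\lambda pq.\mathsf I\,p$ as shown above, and so to $\mathsf{tt}$. Removing the disjunctions from the inside out gives a conversion from $E_\varphi$ to $\mathsf{tt}$ with $O(m^3)$ terms, each of size $O(m^2)$. ∎

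**Proof of Corollary 14.**

1. Given such a checker, run it on the relevant pair from Theorem 13, with a polynomial clock. It accepts exactly when $\varphi$ is satisfiable, so $\mathrm P=\mathrm{NP}$. Conversely, consider the triples $(t,u,1^s)$ such that $t$ and $u$ have a conversion of the required kind and of size at most $s$. They form a language in NP. If $\mathrm P=\mathrm{NP}$, testing $s=1,2,3,\dots$ gives the checker.
2. By the sparsification lemma [13], the exponential time hypothesis gives $\varepsilon'>0$ such that satisfiability is not decidable in time $2^{\varepsilon'|\varphi|}|\varphi|^{O(1)}$. The valleys of Theorem 13.1 have polynomial size and length at most $c|\varphi|$ for some $c$. For $\varepsilon:=\varepsilon'/c$, running the supposed checker with a clock contradicts this bound. ∎
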